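\documentclass{article}
\usepackage{amsmath,bm}
\newcommand{\kh}{\hat{\bf k}}
\newcommand{\Om}{\bm{\Omega}}
\newcommand{\lh}{\bm{\ell}}
\begin{document}

\title{Helicity-Rotation Coupling for General Antennas\\ and the Pioneer Anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Doppler count due to the helicity-rotation coupling is determined for a general antenna in arbitrary rotation. Up to a bounded phase, it depends on the antenna only through the nulls of its pattern. We obtain the mean frequency shift for a freely tumbling spacecraft. A slow change of aspect angle produces a secular apparent acceleration only while a null sweeps across the line of sight, but this acceleration can be as large as the Pioneer anomaly. For the Pioneer configuration, we derive a worst-case bound on the terms omitted by the standard spin correction.
\end{abstract}

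The radio tracking of Pioneer 10 and 11 in the outer solar system revealed a frequency drift equivalent to a sunward acceleration $a_P=(8.74\pm1.33)\times10^{-8}\;{\rm cm/sec}^2$ \cite{A02}. This drift has since been accounted for by the recoil of thermal radiation \cite{T12}. Both spacecraft were spinning and were tracked with circularly polarized waves, so their signals also contain a frequency shift of rotational origin. Anderson and Mashhoon \cite{AM} showed that for uniform rotation about the line of sight this shift is a constant bias, which the navigators had already removed. For rotation about an oblique axis, they inferred a small apparent acceleration proportional to the rate of change of the aspect angle.

Their starting point was Mashhoon's formula \cite{M02,M26}. For a wave of helicity $s=\pm1$ and direction $\kh$, and an observer with angular velocity $\Om$, its rotational part is
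\begin{equation}
\omega'=\omega-s\,\kh\cdot\Om\;. \label{eik}
\end{equation}
At oblique incidence this is an intensity-weighted average over several spectral lines \cite{M02}. A Doppler counter, on the other hand, counts the cycles delivered by one antenna. For uniform spin, the resulting bias of a whole number of cycles per revolution has long been known from studies of particular antennas \cite{Marini,Helios}. For general attitudes, the standard models of ``phase wind-up'' \cite{Wu,Beyerle}, recently extended to steerable telescopes \cite{Skeens}, describe ideal crossed dipoles and leave the actual pattern to calibration. In this Letter we find the count for a general pattern and arbitrary rotation, and we evaluate its mean rate for the torque-free motion of an asymmetric body. To our knowledge these results, equations (\ref{main}) and (\ref{nu})--(\ref{sym}), are new. They determine when the coupling imitates an acceleration. We then return to the Pioneers and remove the assumptions of exact alignment and uniform rotation.

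Let the incident field at the center of mass of a rigid spacecraft be proportional to $({\bf e}_1+is{\bf e}_2)e^{-i\omega t}$. Here $({\bf e}_1,{\bf e}_2,\kh)$ is a right-handed orthonormal triad, and $\omega$ includes the ordinary Doppler effect. When $\kh$ changes, the triad is parallel transported, so that its angular velocity is ${\bf w}=\kh\times d\kh/dt$. Any rotation of the emitter relative to this triad is counted at the emitter. We neglect relative corrections of order $v/c$ to the rotational shift, as well as the change of attitude during the electrical response time of the antenna. The antenna output is then $Ve^{-i\omega t}$, and the counted frequency $\omega'$ is given by
\begin{equation}
V={\bf h}\cdot({\bf e}_1+is{\bf e}_2)\;,\qquad \omega'=\omega-\dot\Phi\;,\qquad \Phi=\arg V\;, \label{V}
\end{equation}
where $\Phi$ is followed continuously along a motion on which $V\neq0$. The complex effective length ${\bf h}$ includes the displacement of the antenna from the center of mass and the scattering by the spacecraft. In body axes it is a real-analytic function of $\kh$, since by reciprocity it is the far field of a bounded source.

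A {\it null} is a direction ${\bf u}_j$, fixed in the body, such that $V=0$ for $\kh={\bf u}_j$. Our only assumption about the pattern is the generic one that its nulls are isolated, and hence finite in number. The {\it charge} $q_j$ is the number of cycles gained by $\arg V$ when $\kh$ is carried once counterclockwise around ${\bf u}_j$, with ${\bf e}_1$ and ${\bf e}_2$ chosen continuously in a neighborhood of ${\bf u}_j$. Our basic result is that $\sum_jq_j=2s$ and that, for every motion,
\begin{equation}
\dot\Phi=\frac12\sum_j q_j\,{\bf A}(\kh,{\bf u}_j)\cdot(\Om-{\bf w})+\frac{dG}{dt}\;,\qquad
{\bf A}(\kh,{\bf u})=\frac{\kh-{\bf u}}{1-\kh\cdot{\bf u}}\;, \label{main}
\end{equation}
where $G$ is a {\it bounded, single-valued} function of the direction of $\kh$ in the body. The sum rule for the charges is the Poincar\'e--Hopf theorem, familiar from the study of polarization singularities \cite{Chen,Bliokh}. The proof of (\ref{main}) borrows Majorana's idea of describing a spin state by its zeros, which Hannay applied to the Berry phase \cite{Maj}.

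To prove (\ref{main}), represent the wave triad by a unit spinor $\xi$ with spin along $\kh$, and attach to the body a unit spinor $\eta_j$ with spin along $-{\bf u}_j$. In terms of the Pauli matrices $\bm\sigma$, they obey $\dot\xi=-\frac i2{\bf w}\cdot\bm\sigma\,\xi$ and $\dot\eta_j=-\frac i2\Om\cdot\bm\sigma\,\eta_j$. The overlap $Z_j=\eta_j^\dagger\xi$ vanishes only for $\kh={\bf u}_j$, and $\dot Z_j=\frac i2(\Om-{\bf w})\cdot\eta_j^\dagger\bm\sigma\xi$. Using the projectors on the two spinors, we find
\begin{equation}
\frac{\eta_j^\dagger\bm\sigma\xi}{\eta_j^\dagger\xi}
=\frac{{\rm tr}[(1-{\bf u}_j\cdot\bm\sigma)\,\bm\sigma\,(1+\kh\cdot\bm\sigma)]}
{{\rm tr}[(1-{\bf u}_j\cdot\bm\sigma)(1+\kh\cdot\bm\sigma)]}
=\frac{\kh-{\bf u}_j+i\,{\bf u}_j\times\kh}{1-\kh\cdot{\bf u}_j}\;, \label{ratio}
\end{equation}
and therefore
\begin{equation}
\frac{d}{dt}\arg Z_j=\frac12\,{\bf A}(\kh,{\bf u}_j)\cdot(\Om-{\bf w})\;. \label{Z}
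\end{equation}

Now regard $W=V\prod_jZ_j^{-q_j}$ as a function of the body components of $\xi$. It is finite and nonzero on the three-sphere with the circles $Z_j=0$ removed. The three-sphere is simply connected, so every closed path in this domain is homologous to a sum of small loops around the removed circles. With the polar axis along ${\bf u}_j$, such a loop is $\xi=(\cos\frac\theta2,\,e^{i\phi}\sin\frac\theta2)$ with $\theta$ small and $0\le\phi\le2\pi$. Along it $Z_j$ gains one cycle, $V$ gains $q_j$ cycles, and the other factors gain none. Thus $G=\arg W$ is single-valued, and equation (\ref{main}) follows from (\ref{Z}). Next, the replacement $\xi\rightarrow e^{i\chi}\xi$ turns the triad through $-2\chi$ about $\kh$ and multiplies $V$ by $e^{2is\chi}$. It therefore adds $(2s-\sum_jq_j)\chi$ to $G$. Taking $\chi=2\pi$ gives the sum rule, which in turn shows that $G$ depends only on $\kh$.

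It remains to bound $G$. The function $\widetilde W=W\prod_j|Z_j|^{2|q_j|}$ has the same phase as $W$ and is real-analytic on the whole sphere of directions. The four sets $\pm{\rm Re}\,\widetilde W>0$ and $\pm{\rm Im}\,\widetilde W>0$ cover the sphere apart from the nulls. Each has finitely many connected components, as does every relatively compact semianalytic set \cite{BM}. On each component $G$ varies by at most $\pi$, and this completes the proof.

The earlier formulas are contained in (\ref{main}). A crossed dipole matched to waves traveling along ${\bf b}$ has a single null $-{\bf b}$, of charge $2s$, and constant $G$; this is the wind-up model of \cite{Wu}. A short straight dipole has two opposite nulls of charge $s$, and gives the phase in equation (14) of \cite{M02}. To recover (\ref{eik}), average the accumulated phase over all orientations in which a given antenna could be mounted on the body. The mean of $G$ is then independent of time. The mean of ${\bf A}$ exists because $|{\bf A}|=2/|\kh-{\bf u}|$. It is parallel to $\kh$ by symmetry, and it equals $\kh$ because ${\bf A}\cdot\kh=1$. Hence equation (\ref{eik}) is the exact average over mountings, whatever the pattern.

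For an individual antenna we need a different average. Let $\lh$ be a fixed unit vector, let $\beta$ and $\alpha$ be the polar angle and azimuth of $\kh$ about $\lh$, and let $\theta\neq\beta$ be the polar angle of ${\bf u}$. Then
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}{\bf A}(\kh,{\bf u})\,d\alpha={\bf A}(\epsilon\lh,{\bf u})\;,\qquad
\epsilon={\rm sgn}(\theta-\beta)\;. \label{circle}
\end{equation}
Indeed, $\xi$ is proportional to $(1,\zeta)$ with $\zeta=e^{i\alpha}\tan\frac\beta2$. Each component of (\ref{ratio}) is thus a ratio of linear functions of $\zeta$, whose only possible pole is at $\kh={\bf u}$. Its mean on a circle of constant $|\zeta|$ is its value at $\zeta=0$ if the pole is outside the circle, and its value at $\zeta=\infty$ if the pole is inside. The real part of this statement is (\ref{circle}). We note also that $\lh\cdot{\bf A}(\epsilon\lh,{\bf u})=\epsilon$.

As a first illustration, suppose that the body spins uniformly, $\Om=\Omega\lh$, in a wave of fixed direction. By (\ref{main}) and (\ref{circle}), the shift averaged over one revolution is $n\Omega$, where
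\begin{equation}
n=\frac12\sum_jq_j\epsilon_j=s-\sum_{\theta_j<\beta}q_j\;. \label{n}
\end{equation}
The integer bias is thus fixed by the charge inside the cone that $\kh$ describes in the body. Choosing $\lh={\bf u}_j$ and $\beta$ small gives $n=s-q_j$. Together with (\ref{main}), this shows that the counts of two antennas differ by a bounded amount in every motion if and only if their nulls of nonzero charge agree in position and charge.

Now let $\kh$ move within a closed zone of polar angles that contains no null. Referred to the polar unit vectors about $\lh$, the output $V$ depends only on $\beta$ and $\Omega t-\alpha$. Its phase is $n(\Omega t-\alpha)$ plus a continuous single-valued function on the zone. The polar unit vectors turn about $\kh$ at the rate $\dot\alpha\cos\beta$ relative to the transported triad, so that
\begin{equation}
\Phi=n\Omega t-\int(n-s\cos\beta)\,d\alpha+\mbox{a bounded term}\;. \label{zone}
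\end{equation}
The integral does not involve $\Omega$. The acceleration proportional to $\Omega\dot\beta\sin\beta$ that one obtains by differentiating (\ref{eik}), as in \cite{AM}, is therefore absent from the secular count.

The conclusion changes if the spacecraft tumbles. Consider a torque-free body with arbitrary moments of inertia, and let $\lh$ be the direction of its angular momentum. We exclude steady spins and motions on the separatrix. The body components of $\Om$ then have a period $T$, and the attitude at time $t+T$ is that at time $t$ turned through a fixed angle $\Delta$ about $\lh$ \cite{Mont}. We take the generic case in which $\Delta/2\pi$ is irrational. Let $\theta_j(t)$ and $\phi_j(t)$ be the polar angle and azimuth of ${\bf u}_j(t)$. For fixed $\kh$, with $0<\beta<\pi$ and no $\theta_j$ identically equal to $\beta$, the mean shift $\lim_{t\rightarrow\infty}\Phi/t$ exists and equals
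\begin{equation}
\nu(\beta)=\frac1{2T}\sum_jq_j\int_0^T\Om\cdot
\frac{\epsilon_j\lh-{\bf u}_j}{1-\epsilon_j\lh\cdot{\bf u}_j}\,dt\;,\qquad
\epsilon_j={\rm sgn}[\theta_j(t)-\beta]\;. \label{nu}
\end{equation}
This holds for every initial azimuth except the countably many for which $\kh$ meets a null exactly, so that $\Phi$ is undefined. Furthermore, suppose that $\beta$ increases from $\beta_1$ to $\beta_2$ at a constant rate $\kappa$ and at fixed $\alpha$, again without an exact encounter. The phase $\delta\Phi$ accumulated during this drift satisfies
\begin{equation}
\lim_{\kappa\rightarrow0}\kappa\,\delta\Phi=\int_{\beta_1}^{\beta_2}\nu(\beta)\,d\beta\;. \label{drift}
\end{equation}
In this sense a one-way link shows an apparent recession speed $c\nu/\omega$ and an apparent acceleration $(c/\omega)\,\dot\beta\,d\nu/d\beta$.

The difficulty in proving these statements is that $\kh$ may pass arbitrarily close to a null, so that $\dot\Phi$ is unbounded. We follow the method used by Bohl and Weyl for Lagrange's problem of mean motion \cite{BW}, and average phase increments instead of phase rates. The bounded term $G$ may be dropped. Let $F(\alpha,\beta,\kappa)$ be the increment of $\sum_jq_j\arg Z_j$ over $0\le t\le T$ when $\kh$ has azimuth $\alpha$ and polar angle $\beta+\kappa t$. By rotational symmetry, the increment over the period beginning at $t=rT$ is $F(\alpha-r\Delta,\,\beta+r\kappa T,\,\kappa)$.

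We first show that $F$ is uniformly bounded for small $\kappa$. The real and imaginary parts of $Z_j(t)$ extend analytically to a fixed complex neighborhood of $[0,T]$ and depend continuously on $(\alpha,\beta,\kappa)$. At $\kappa=0$ they cannot both vanish identically, since ${\bf u}_j$ would then be fixed in space and the motion would be a steady spin. By Hurwitz's theorem, a part that is not identically zero has a bounded number of zeros in $[0,T]$ for all nearby values of the parameters. Between consecutive zeros, $\arg Z_j$ changes by at most $\pi$. Compactness of the range of $(\alpha,\beta)$ now gives a uniform bound, which applies also to an incomplete period.

Next, $F$ is continuous at $(\alpha,\beta,0)$ unless $\kh$ lies on one of the arcs traced by the ${\bf u}_j$ during $0\le t\le T$. These analytic arcs have zero area, and they meet the circle of given $\beta$ in finitely many points. The angles $\alpha-r\Delta$ are uniformly distributed. In the drifting case the pairs $(\alpha-r\Delta,\,\beta_1+r\kappa T)$ become uniformly distributed on a rectangle as $\kappa\rightarrow0$, as one sees by grouping the periods into long blocks on which $\beta$ is nearly constant. Since $F$ is bounded and almost everywhere continuous, its averages over these points converge to the corresponding integrals of $F(\alpha,\beta,0)$.

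Finally, we insert (\ref{Z}) in the average of $F(\alpha,\beta,0)$ over $\alpha$. The integrals over $\alpha$ and $t$ may be exchanged: the $\alpha$-average of $|{\bf A}|$ diverges only logarithmically as $\theta_j\rightarrow\beta$, and $\cos\theta_j(t)-\cos\beta$ has zeros of finite order. Equation (\ref{circle}) then gives $T\nu(\beta)$ for this average, which proves (\ref{nu}) and (\ref{drift}). For rational $\Delta/2\pi$, the same calculation gives (\ref{nu}) after averaging over the initial azimuth.

The dependence on the aspect angle has a simple form. From $\dot{\bf u}_j=\Om\times{\bf u}_j$ we have
\[
\dot\phi_j=\frac{\Om\cdot(\lh-{\bf u}_j\cos\theta_j)}{\sin^2\theta_j}
=\frac12\,\Om\cdot[{\bf A}(\lh,{\bf u}_j)-{\bf A}(-\lh,{\bf u}_j)]\;,
\]
and hence, with the integrals taken within one period,
\begin{equation}
\nu(\beta_2)-\nu(\beta_1)=-\frac1T\sum_jq_j\int_{\beta_1<\theta_j(t)<\beta_2}\dot\phi_j\,dt\;. \label{band}
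\end{equation}
Each null sweeps out a band of polar angles. {\it Outside these bands the mean shift is exactly independent of the aspect angle, however large the nutation.} Inside a band, the jump of the integer (\ref{n}) is spread into a ramp.

For a symmetric top the integrals are elementary. Let ${\bf b}$ be the symmetry axis, $\vartheta$ its constant angle with $\lh$, and $\gamma_j$ its angle with ${\bf u}_j$. Then $\Om=\Omega_1\lh+\Omega_2{\bf b}$ with constant $\Omega_1$ and $\Omega_2$, and
\begin{equation}
\nu=s(\Omega_1-\Omega_2)-\frac1\pi\sum_jq_j(\Omega_1B_j-\Omega_2C_j)\;. \label{sym}
\end{equation}
Here $B_j$ and $C_j$ are the angles opposite $\beta$ and $\gamma_j$ in the spherical triangle with sides $\beta$, $\gamma_j$ and $\vartheta$:
\[
\cos B_j=\frac{\cos\beta-\cos\vartheta\cos\gamma_j}{\sin\vartheta\sin\gamma_j}\;,\qquad
\cos C_j=\frac{\cos\gamma_j-\cos\vartheta\cos\beta}{\sin\vartheta\sin\beta}\;.
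\]
If no such triangle exists, each right-hand side is replaced by the nearer of $\pm1$. To derive (\ref{sym}), observe that the average over $\alpha$ and $t$ is now an average over independent rotations of $\kh$ about $\lh$ and of ${\bf u}_j$ about ${\bf b}$. In the $\Omega_1$ term, the first rotation turns $\lh\cdot{\bf A}$ into $\epsilon_j$. By the law of cosines, $\epsilon_j=-1$ during a fraction $B_j/\pi$ of the second rotation, so its mean is $1-2B_j/\pi$. In the $\Omega_2$ term we use ${\bf A}(\kh,{\bf u})=-{\bf A}({\bf u},\kh)$ and average in the opposite order, which gives $-(1-2C_j/\pi)$. Summing with the weights $q_j/2$ yields (\ref{sym}). This is a spherical counterpart of Bohl's formula for the mean motion of a sum of three rotating vectors in a plane \cite{BW}.

For small nutation, $\vartheta\ll\sin\gamma_j$, we have $B_j\approx\pi-C_j\approx\arccos[(\gamma_j-\beta)/\vartheta]$. At the center of an isolated band the apparent acceleration is therefore
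\begin{equation}
a\approx-\frac{q_j}{\pi\vartheta}\,\frac{c\,\Omega\dot\beta}{\omega}\;,\qquad\Omega=\Omega_1+\Omega_2\;. \label{acc}
\end{equation}
Its magnitude is $|q_j|/(\pi\vartheta\sin\beta)$ times the estimate based on (\ref{eik}). As an example, take a short dipole inclined at $60^\circ$ to the symmetry axis, with $\vartheta=5^\circ$, $\Omega=0.5\;{\rm rad/sec}$, $\omega/2\pi=2.3\;{\rm GHz}$ and $\dot\beta=0.1^\circ$ per day. The band is crossed in 100 days, and $|a|\approx8\times10^{-8}\;{\rm cm/sec}^2$ at its center. A spacecraft subject to no force and no torque can thus display, for months, a Doppler drift as large as the Pioneer anomaly.

This drift does not require a noiseless receiver. Add to $V$ a stationary circular Gaussian noise $z$ of mean square $N$, whose spectrum is band-limited and symmetric about the carrier. At a given instant $\dot z$ has zero mean and is independent of $z$, while $\langle(V+z)^{-1}\rangle={\rm Prob}(|z|<|V|)/V$. The expected phase rate is therefore $(1-e^{-|V|^2/N})\dot\Phi$, a formula known from Rice's theory of noise in frequency modulation \cite{Rice}. This is a continuous function of $\alpha$ and $t$, so for fixed $\kh$ its long-time average is its average over $\alpha$ and one period. For nondegenerate nulls, $|\dot\Phi|$ is bounded by a constant times $\sum_j|\kh-{\bf u}_j|^{-1}$, which we have seen to be integrable. By dominated convergence, the mean shift tends to $\nu$ as $N\rightarrow0$.

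We now return to the Pioneer spacecraft, for which the Earth lay in the main beam of the high-gain antenna. Let ${\bf b}$ be the nominal spin axis, fixed in the body. Suppose that $\kh$ stays within a cap of angular radius $\theta_0$ about ${\bf b}$ that contains no null; nothing need be assumed about the pattern elsewhere. If $Z$ is the overlap associated with ${\bf u}=-{\bf b}$, then $VZ^{-2s}$ is a nonvanishing function on the cap and has a continuous phase $g$. Equation (\ref{Z}) and the identity $\Om=(\Om\cdot{\bf b}){\bf b}+{\bf b}\times\dot{\bf b}$ give
\begin{equation}
\dot\Phi=s\,\Om\cdot{\bf b}
+s\,\frac{(\kh\times{\bf b})\cdot(\dot{\bf b}+d\kh/dt)}{1+\kh\cdot{\bf b}}+\frac{dg}{dt}\;. \label{beam}
\end{equation}
The second term is at most $(|\dot{\bf b}|+|{\bf w}|)\tan(\theta_0/2)$ in magnitude. An admixture of the opposite helicity multiplies the link amplitude by a factor $1+x$. As long as $|x|<1$, this adds a phase of at most $\arcsin|x|$, which we include in $g$. We write $g_0$ for a bound on $|g|$ after subtraction of a constant.

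For a transmitting antenna the polarization vector in (\ref{V}) is conjugated, so that $s\rightarrow-s$. On the downlink $\kh$ and ${\bf b}$ are reversed as well, and the leading terms of the two legs add when their helicities are equal. The transponder multiplies the uplink phase by $M=240/221$. With the downlink frequency $\omega_d/2\pi=2.29\;{\rm GHz}$, the apparent range rate is $c(M\dot\Phi_{\rm up}+\dot\Phi_{\rm down})/2\omega_d$. The first term of (\ref{beam}) thus contributes $s\Lambda\,\Om\cdot{\bf b}$, where
\begin{equation}
\Lambda=\frac{c(1+M)}{2\omega_d}\approx2.17\;{\rm cm}\;.
\end{equation}
This is the correction of $1+240/221$ cycles per revolution that was applied to the data \cite{AM}. Equation (\ref{beam}) shows that it needs no projection factor when the axis points away from the Earth, and that it remains valid when the spin rate varies.

No corresponding correction was applied for the ground antenna \cite{AM}. A tracking dish is steered along the ray, so its rotation differs from that of the Earth. For a feed rigidly attached to the dish, equation (\ref{beam}) with ${\bf b}=\kh$ gives a shift $\pm p$, where $p\kh+{\bf w}$ is the angular velocity of the dish. On an azimuth-elevation mount this angular velocity is the sum of the Earth's rotation $\Om_\oplus$ and rotations about the two drive axes. Both axes are perpendicular to the unit vector ${\bf m}$ along the horizontal projection of $\kh$. At elevation $E$ we therefore have $p\cos E={\bf m}\cdot(\Om_\oplus-{\bf w})$. This is the feed rotation familiar in radio astronomy \cite{Skeens}; it varies during a pass and can exceed $\Omega_\oplus$ several times over.

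Collecting these terms, we find that the error left by the standard correction in any count of duration at least $\tau$, taken at elevations up to $E_0$, satisfies $|\delta v|\le v_0$, where
\begin{equation}
v_0=\Lambda\left[(|\dot{\bf b}|_{\max}+|{\bf w}|_{\max})\tan\frac{\theta_0}2
+\frac{\Omega_\oplus+|{\bf w}|_{\max}}{\cos E_0}+\frac{2g_0}{\tau}\right]\;. \label{v0}
\end{equation}
Suppose that a constant acceleration is estimated from such counts by linearized least squares, with weights $\mu_i$ that sum to one. Let $\tilde t_i$ be the derivative of the $i$th range rate with respect to this acceleration, after projecting out the other fitted parameters, and let $D^2=\sum_i\mu_i\tilde t_i^{\,2}$. The error of the estimate is $\delta a=D^{-2}\sum_i\mu_i\tilde t_i\,\delta v_i$, and the Cauchy--Schwarz inequality gives
\begin{equation}
|\delta a|\le v_0/D\;. \label{bound}
\end{equation}
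No cancellation between counts has been assumed, so the bound covers any aliasing of the spin or of the diurnal motion by the tracking schedule.

To indicate its size, take $\theta_0=2^\circ$, $|\dot{\bf b}|\le10^{-2}\;{\rm rad/sec}$, $|{\bf w}|\le10^{-7}\;{\rm rad/sec}$, $E_0=82^\circ$, $g_0=1\;{\rm rad}$ and $\tau=600\;{\rm sec}$. These are assumed tolerances; we have not reanalyzed the tracking data, and we take the measured spin rate as given. Then $v_0<9\times10^{-3}\;{\rm cm/sec}$. For data spread evenly over the 11.5 years of the Pioneer 10 analysis \cite{A02} and a single free velocity offset, $D\approx1.05\times10^8\;{\rm sec}$ and $|\delta a|<10^{-3}a_P$. If a new offset is allowed every five months to represent maneuvers, then $D\approx3.8\times10^6\;{\rm sec}$ and $|\delta a|<0.03\,a_P$, still well below the quoted uncertainty. Within these tolerances, the conclusion of \cite{AM} survives misalignment, nutation, imperfect polarization and the steering of the ground antenna. The drift (\ref{acc}) could not arise for the Pioneers as long as the Earth remained in a part of the beam that was free of nulls.

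\begin{thebibliography}{99}
\bibitem{A02} J.D. Anderson et al., Phys. Rev. D 65 (2002) 082004.
\bibitem{T12} S.G. Turyshev et al., Phys. Rev. Lett. 108 (2012) 241101.
\bibitem{AM} J.D. Anderson and B. Mashhoon, Phys. Lett. A 315 (2003) 199.
\bibitem{M02} B. Mashhoon, Phys. Lett. A 306 (2002) 66.
\bibitem{M26} B. Mashhoon, arXiv:2602.05482 (2026).
\bibitem{Marini} J.W. Marini and C.W. Murray, Jr., NASA TM X-63490 (1969); J.W. Marini, Goddard Space Flight Center report X-551-70-182 (1970).
\bibitem{Helios} JPL Deep Space Network Progress Reports, Vol. IX (1972), pp. 201--206 (Pioneer 10), and Vol. 42-23 (1974), pp. 87--91 (Helios).
\bibitem{Wu} J.T. Wu et al., Manuscripta Geodaetica 18 (1993) 91.
\bibitem{Beyerle} G. Beyerle, GPS Solutions 13 (2009) 191.
\bibitem{Skeens} J. Skeens et al., arXiv:2502.08761 (2025), and references therein.
\bibitem{Chen} W. Chen, Y. Chen and W. Liu, arXiv:1904.09910 (2019).
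\bibitem{Bliokh} K.Y. Bliokh, M.A. Alonso and M.R. Dennis, Rep. Prog. Phys. 82 (2019) 122401.
\bibitem{Maj} E. Majorana, Nuovo Cimento 9 (1932) 43; J.H. Hannay, J. Phys. A 31 (1998) L53.
\bibitem{BM} E. Bierstone and P.D. Milman, Publ. Math. IH\'ES 67 (1988) 5.
\bibitem{Mont} R. Montgomery, Am. J. Phys. 59 (1991) 394.
\bibitem{BW} P. Bohl, J. Reine Angew. Math. 135 (1909) 189; H. Weyl, Amer. J. Math. 60 (1938) 889.
\bibitem{Rice} S.O. Rice, in: M. Rosenblatt (ed.), Time Series Analysis (Wiley, New York, 1963), p. 395.
\end{thebibliography}
\end{document}
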